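\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}

\begin{document}

\title{Exact boundary scaling of small quench dynamics in trapped lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak quench of the trap makes the site occupations of a lattice gas oscillate. Their temporal variance has been proposed as a marker of the boundaries between insulating and superfluid domains, but its scaling was known only from numerical fits. We prove that the density profile at the boundary moves rigidly, at all times, for relative quench amplitudes $\delta$ up to a constant times $1/L$. For hard-core bosons the peak variance is of order $\delta^2L^{2/3}$ and its shape is the fourth power of the Airy function, while the local compressibility stays bounded. The exponents $2/3$ and $0$ replace the fitted values $0.83$ and $0.05$. We then treat bosons with infinite nearest-neighbor repulsion in a trap of small fixed curvature, which map to interacting fermions. At the boundary of their charge density wave the variance obeys a different law, $\delta^2L^{4/3}$, with a shape given by a Fredholm determinant. These scaling laws need no assumption about spectral resonances.
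\end{abstract}

\maketitle

\section{Introduction}

Atoms in an optical lattice are nearly always held by a trap, so one cloud can contain several phases. Quantum gas microscopes resolve the insulating plateaus and the superfluid shells around them \cite{microscopes}. A standard indicator of where one domain ends is the local compressibility $\kappa_x=\partial\langle\hat n_x\rangle/\partial\mu_x$ \cite{Batrouni}.

Yeshwanth, Rigol, Haas, and Campos Venuti \cite{YRHC} proposed a dynamical indicator. One changes the trap slightly, follows $\N_x(t)=\langle\hat n_x(t)\rangle$, and forms the temporal variance $\Delta\N_x^2=\overline{\N_x^2}-\overline{\N_x}^{\,2}$, where the bar is the infinite-time average. For hard-core bosons on $L$ sites they fitted the peak of the normalized variance to $L^{0.83}$ and that of $\kappa_x$ to $L^{0.05}$. For an interacting model with a charge density wave (CDW) they saw a larger advantage, but with 19 sites they could not study its scaling. The review \cite{review} discusses the same numerical evidence. The scaling theory of homogeneous systems \cite{CVZ} motivates the proposal but leaves the boundary exponent open.

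More is known about statics. Trap-size scaling was developed in Refs.~\cite{CV}, which also treat quenches at low density. The edge of a free Fermi gas is described by the Airy kernel \cite{Eisler,Dean}, as proved for general smooth potentials in Ref.~\cite{DL}. St\'ephan \cite{Stephan} gave semiclassical and numerical evidence that this survives interactions. The picture of a melting commensurate solid as a gas of fermionic domain walls goes back to Pokrovsky and Talapov \cite{PT}. We know of no earlier derivation of the temporal variance at such a boundary.

Here we derive it, with three results. (i) The whole boundary profile follows a single displacement $\xi(t)$, with an error that is uniform in time. (ii) At the Mott boundary of hard-core bosons the exact exponents are $2/3$ for the variance and $0$ for the compressibility. (iii) At the CDW boundary of an interacting model the exponent of the variance is $4/3$, and that of the compressibility is at most $2/3$. The exponent doubles because each domain wall exchanges the two sublattices. The occupation of a site therefore changes by order one across the boundary layer, compared with $L^{-1/3}$ at a Mott boundary.

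Section II states the theorems and develops the tools shared by both models. Section III proves them for hard-core bosons, and Sec.~IV for the interacting model. Section V draws a consequence for measurements, and Sec.~VI lists what remains open.

\section{Quenches and observables}

\subsection{Models and results}

Consider $N$ hard-core bosons with $N/L\to\nu$ and
\begin{equation}
\hat H=-\sum_{x=1}^{L-1}\mathcal P_r(\hat b_x^\dagger\hat b_{x+1}+\mathrm{H.c.})\mathcal P_r+\hat B,
\qquad
\hat B=\sum_{x=1}^L\Big(F\frac xL+\lambda\frac{x^2}{L^2}\Big)\hat n_x,
\end{equation}
where $F,\lambda\ge0$. This is one side of a harmonic trap, starting at its center if $F=0$ and further out if $F>0$. There are two cases.

\emph{Mott case, $r=0$.} Here $\mathcal P_0=1$. Define $\mu_0$ by $\pi\nu=\int_0^1\operatorname{Re}\arccos[(Fu+\lambda u^2-\mu_0)/2]\,du$. We assume $2<\mu_0<F+\lambda-2$. This says that the chain contains a Mott plateau, a superfluid shell, and an empty region.

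\emph{CDW case, $r=1$.} Here we work in the range of the projector $\mathcal P_1$, which forbids particles on adjacent sites. This is the $J$-$V$-$V'$ model of Ref.~\cite{YRHC} at $V=\infty$, $V'=0$. We assume $F\min(\nu,1-2\nu)>2$, which gives a plateau $1010\ldots$, a shell, and an empty region. We also assume $\lambda\le\lambda_0$, where $\lambda_0(F,\nu)>0$ is small but independent of $L$.

The system starts in the ground state of $\hat H-\delta\hat B$ and evolves with $\hat H$. We put $a=L\delta$ and assume $0<|a|\le a_0$, with $a_0$ small and independent of $L$. This includes the amplitudes of order $L^{-2}$ used in Ref.~\cite{YRHC}. The occupation $\N_x^0$ and the compressibility $\kappa_x$ refer to the ground state of $\hat H$.

Throughout, $L$ is large, and the positive constants $c,C$ do not depend on $L$, $a$, or $t$. We write $A\asymp B$ for $cB\le A\le CB$. Let $K_{\rm Ai}(s,s')=\int_0^\infty\Ai(s+u)\Ai(s'+u)\,du$ be the Airy kernel \cite{TW}, and set
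\begin{equation}
D(s)=\det(1-2K_{\rm Ai})_{L^2(s,\infty)},\qquad G_x(s)=\tfrac12\big[1-(-1)^xD(s)\big].
\end{equation}
The function $D$ is the mean parity of the number of Airy points above $s$. It is analytic, satisfies $|D|<1$, and tends to $1$ as $s\to\infty$. Hence $D'$ has only isolated zeros.

\begin{theorem}\label{t1}
There are a boundary position $x_*$, a width $w\asymp L^{1/3}$, and a function $\xi(t)$ with $|\xi(t)|\le C|a|$ and temporal variance $\Delta\xi^2\asymp a^2$, for which the following holds. Put $s=(x_*-x)/[(1+r)w]$. As $L\to\infty$, uniformly in $t\in\mathbb R$, in $a$, and for bounded $s$,
\begin{align}
r=0:\quad&\N_x^0=1-\frac{K_{\rm Ai}(s,s)+o(1)}{w},&
\N_x(t)-\N_x^0&=\frac{\Ai(s)^2\,\xi(t)+a\,o(1)}{w^2},\label{mott}\\
r=1:\quad&\N_x^0=G_x(s)+o(1),&
\N_x(t)-\N_x^0&=\frac{G_x'(s)\,\xi(t)+a\,o(1)}{w}.\label{cdw}
\end{align}
Consequently, with a factor $A_L\asymp1$ that does not depend on $x$,
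\begin{equation}
\frac{\Delta\N_x^2}{\delta^2}=
\begin{cases}
A_L\,L^{2/3}\,[\Ai(s)^4+o(1)],&r=0,\\
A_L\,L^{4/3}\,[D'(s)^2+o(1)],&r=1.
\end{cases}\label{laws}
\end{equation}
\end{theorem}

Wherever the coefficient of $\xi$ is nonzero, the full temporal distribution of $\N_x$ is thus asymptotically a shifted and rescaled copy of that of $\xi$.

\begin{theorem}\label{t2}
(a) For $r=0$, let $d_x$ be the distance from $x$ to the nearer end of the superfluid shell. Then at every site $\Delta\N_x^2\le C\delta^2L/(d_x+L^{1/3})$, and
\[
\max_x\Delta\N_x^2\asymp\delta^2L^{2/3},\qquad\max_x\kappa_x\asymp1.
\]
Every site of maximal variance has $d_x\le CL^{1/3}$. These statements and Theorem~\ref{t1} also hold for the two-sided trap $\lambda(x-L/2+\epsilon)^2/L^2$ of Ref.~\cite{YRHC}, if $2\epsilon\notin\mathbb Z$ and its limiting Fermi energy lies in $(2,\lambda/4-2)$.

(b) For $r=1$, $\max_x\Delta\N_x^2\ge c\,\delta^2L^{4/3}$ and $\max_x\kappa_x\le CL$. For bounded $s$ and every $\eta>0$, $\kappa_x\le C_\eta L^{2/3+\eta}$.
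\end{theorem}

\subsection{Mapping to fermions}

Order the particles and put $y_j=x_j-r(j-1)$, the usual removal of the excluded length \cite{rods}. The hopping becomes that of free fermions on $L'=L-r(N-1)$ sites. Denote their occupations by $m_y$ and put $S_y=\sum_{z\le y}m_z$. Since
\[
\sum_j(j-1)y_j=\sum_{i<j}\max(y_i,y_j)=\text{const}-\tfrac12\sum_yS_y(S_y-1),
\]
we have $\sum_jx_j^2=\sum_yy^2m_y-r\sum_yS_y(S_y-1)+\text{const}$. For $r=1$ the curvature of the trap is therefore a long-range interaction between the fermions.

Given a profile $\bar m\in[0,1]^{L'}$ with partial sums $\bar S_y$, define
\[
W(y)=\frac{Fy}L+\frac{\lambda}{L^2}\Big[y^2+r\sum_{z<y}(2\bar S_z-1)\Big],\qquad
(h\psi)(y)=-\psi(y+1)-\psi(y-1)+W(y)\psi(y).
\]
The Jacobi matrix $h$ has simple eigenvalues $\Lambda_1<\Lambda_2<\cdots$. Its normalized eigenvectors $\psi_k$ are real, and we choose $\psi_k(1)<0$. Let $\Omega$ be its $N$-particle Fermi sea and $\mu=(\Lambda_N+\Lambda_{N+1})/2$. The density of $\Omega$ is continuous in $\bar m$. By Brouwer's theorem we may choose $\bar m$ so that $\bar m_y=\langle m_y\rangle_\Omega$.

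Let $f_k$ annihilate $\psi_k$. Put $\gamma_k=f_k$ for $k>N$ and $\gamma_k=f_k^\dagger$ for $k\le N$, and let $\rho(g)=\sum_yg(y)(m_y-\bar m_y)$. Up to additive constants we then have the exact identities
\begin{equation}
L\hat H=K+\V,\qquad\hat B=\rho(W)+\V/L,\label{split}
\end{equation}
where
\[
K=\sum_kL|\Lambda_k-\mu|\,\gamma_k^\dagger\gamma_k,\qquad
\V=-\frac{r\lambda}L\sum_y\Big[(S_y-\bar S_y)^2-\langle(S_y-\bar S_y)^2\rangle_\Omega\Big].
\]

Cutting the chain into blocks of length $\sqrt L$ changes eigenvalue counts by $O(\sqrt L)$. This gives $\mu\to\mu_0$ for $r=0$, and $\mu=F\nu+O(\lambda)+o(1)$ for $r=1$. With $\nabla$ the lattice difference, our assumptions therefore provide a $c_0>0$ such that
\begin{equation}
\begin{gathered}
0<\nabla W\le C/L,\qquad|\nabla^2W|\le C/L^2,\qquad
\nabla W\ge c/L\ \text{ where }|W-\mu|\le2+2c_0,\\
W(1)\le\mu-2-3c_0,\qquad W(L')\ge\mu+2+3c_0.
\end{gathered}\label{hyp}
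\end{equation}
For $r=1$ these constants, and all constants derived from them, are uniform for small $\lambda$.

\subsection{One-particle states}

Interpolate $W$ linearly and define
\[
W(y_*)=\mu-2,\qquad x_*=(1+r)y_*-r,\qquad w=(\nabla W(y_*))^{-1/3},\qquad e_k=|k-N-\tfrac12|.
\]
The superfluid shell is the region $|W-\mu|<2$. There we write $\mu-W=2\cos p$ and set $\theta(y)=\omega\int_{y_*}^ydy'/(2\sin p)$, with $\omega\asymp1/L$ chosen so that $\theta$ runs from $0$ to $\pi$. Let $W_m=\pi^{-1}\int_0^\pi W\cos(m\theta)\,d\theta$.

The next lemma is Liouville--Green theory \cite{Olver} on a lattice. We prove it because only two differences of the self-consistent potential are controlled.

\begin{lemma}\label{l1}
Let $|\Lambda_k-\mu|\le c_0$. Define turning points by $W(y^\pm)=\Lambda_k\pm2$, and let $d$ be the distance from $y$ to the nearer one.

(a) $\psi_k(y)^2\le C[L(d+L^{1/3})]^{-1/2}$. Outside $[y^-,y^+]$ this holds with an extra factor $\exp(-cd^{3/2}L^{-1/2})$.

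(b) $\Lambda_{k+1}-\Lambda_k\asymp1/L$, and it equals $\omega(1+o(1))$ if $\Lambda_k-\mu\to0$. Hence $L|\Lambda_l-\mu|\asymp e_l$ for all levels $l$.

(c) If $s=(y_*-y)/w$ and $u_k=w^2(\Lambda_k-\mu)$ are bounded, then $(-1)^y\psi_k(y)=\sqrt{\omega w}\,[\Ai(s+u_k)+o(1)]$.

(d) For bounded $e_k$ and fixed $m\ge1$, $\langle\psi_{k+m},W\psi_k\rangle=W_m+o(1)$. Moreover $|W_1|\ge c$.
\end{lemma}

\begin{proof}
The function $\phi=(-1)^y\psi_k$ satisfies $\phi(y+1)+\phi(y-1)=(\Lambda_k-W)\phi(y)$ and $\phi(0)=0<\phi(1)$. For $y<y^-$ write $\Lambda_k-W=2\cosh\varkappa_y$. As $\varkappa_y$ decreases with $y$, induction gives
\begin{equation}
\phi(y+1)\ge e^{\varkappa_y}\phi(y),\qquad\varkappa_y\ge c\sqrt{(y^--y)/L}.\label{ratio}
\end{equation}
Put $w_k=(\nabla W(y^-))^{-1/3}$ and $z=(y^--y)/w_k$. For bounded $z$ the recurrence is a discretization of $\phi''=(z+o(1))\phi$ with step $1/w_k$. After normalizing the Cauchy data at $z=0$, every subsequential limit solves the Airy equation, and it decays by Eq.~\eqref{ratio}. So $\phi=\alpha[\Ai(z)+o(1)]$ with $\alpha>0$, and the difference quotients converge too. The same argument applies to $\psi_k$ at $y^+$.

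Next take $y$ between the turning points with $d\ge RL^{1/3}$, where $R$ is large. Write $\Lambda_k-W=2\cos p_y$ and put
\[
\chi(y)=(\sin p_y)^{-1/2}e^{i\Theta_y},\qquad\Theta_{y+1}-\Theta_y=(p_y+p_{y+1})/2.
\]
By Eq.~\eqref{hyp}, $|\nabla p|\le C/(L\sin p)$ and $|\nabla^2p|\le C/(L^2\sin^3p)$. The terms of first order in $\nabla p$ cancel in the recurrence, leaving
\[
\chi(y+1)+\chi(y-1)-2\cos p_y\,\chi(y)=O(L^{-2}\sin^{-4}p_y)\,\chi(y).
\]
Let $\zeta(y)=\phi(y+1)\chi(y)-\phi(y)\chi(y+1)$. Then $\phi=-(1+o(1))\operatorname{Im}(\zeta\bar\chi)$, and so $|\zeta(y)-\zeta(y-1)|\le CL^{-2}\sin^{-5}p_y\,|\zeta(y)|$. These coefficients sum to $O(R^{-3/2})$. Thus $\zeta$ is constant up to that relative error. Matching with the asymptotics of $\Ai$ at large negative argument gives
\begin{equation}
\phi(y)=\frac{\alpha}{\sqrt{\pi w_k\sin p_y}}\Big[\cos\Big(\int_{y^-}^yp\,dy'-\frac\pi4\Big)+O(R^{-3/2})+o(1)\Big].\label{wkb}
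\end{equation}
Matching at $y^+$ shows that the Airy amplitude there is comparable to $\alpha$. The sites not covered by Eq.~\eqref{wkb} thus carry a vanishing fraction of the norm. The oscillating part of $\phi^2$ averages out on summing by parts. Letting $L$ and then $R$ tend to infinity, normalization gives
\[
\frac{\alpha^2}{w_k}=\omega_k(1+o(1)),\qquad\frac\pi{\omega_k}=\int_{y^-}^{y^+}\frac{dy}{2\sin p}\asymp L.
\]
This proves (a) and (c). Since $dW=2\sin p\,dp$, it also gives $\langle\psi_k,\nabla W\psi_k\rangle=\omega_k(1+o(1))$.

For (b), let $h^+$ and $h^-$ be $h$ with the last or the first site deleted. Add a potential $u\in[0,\infty)$ on the last site. By the analog of Eq.~\eqref{ratio}, $d\Lambda_k/du=\psi_k(L')^2\le e^{-cL}(1+u)^{-2}$. Hence $\Lambda_k(h^+)=\Lambda_k+O(e^{-cL})$. Sending the potential on the first site to $-\infty$ removes one level from below, and gives $\Lambda_k(h^-)=\Lambda_{k+1}+O(e^{-cL})$. After a translation, $h^-=h^++\nabla W$. The matrices $h^++u\nabla W$ with $0\le u\le1$ obey the estimates just proved. Integrating the Hellmann--Feynman formula over $u$ gives $\Lambda_{k+1}-\Lambda_k=\omega_k(1+o(1))$. Outside the window, both $L|\Lambda_l-\mu|$ and $e_l$ are of order $L$.

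For (d), note that $\partial_\Lambda p=-1/(2\sin p)$. By (b), the phases in Eq.~\eqref{wkb} for $k$ and $k+m$ differ by $m\theta+o(1)$, which gives the limit $W_m$. Finally, $W_1=-\pi^{-1}\int2\sin p\sin\theta\,dp$ and $dp/d\theta\asymp1$.
\end{proof}

Let $\ell_y=d_y+L^{1/3}$, with $d_y$ the distance to the nearer end of the shell. By (b), turning points of consecutive levels are a distance $\asymp1$ apart. Summing (a) gives
\begin{equation}
\psi_k(y)^2\le\frac C{\sqrt{L\ell_y}}\quad(e_k\le c\ell_y),\qquad
\sum_{e_k\le E}\psi_k(y)^2\le C\sqrt{\frac EL},\qquad
\min(\bar m_y,1-\bar m_y)\le C\sqrt{\frac{\ell_y}L}.\label{sums}
\end{equation}
The second bound is trivial for $E\ge cL$, and the third for $\ell_y\ge cL$. Near $y_*$ the third bound applies to $1-\bar m_y=\sum_{k>N}\psi_k(y)^2$. The levels above $\mu+c_0$ are exponentially small there, by the induction that gave Eq.~\eqref{ratio}. The outer end is symmetric.

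\subsection{Time evolution}

Define $\|\Psi\|_\sigma=\|(1+K)^\sigma\Psi\|$, and write $\|X\|_{\sigma\to\tau}$ for the corresponding operator norms. Let $\M=\sum_k\gamma_k^\dagger\gamma_k$. Lemma~\ref{l1}(b) and the Pauli principle give $\M^2\le CK$.

We split density fluctuations into pair operators, as is done for mean-field Fermi gases \cite{meanfield}. For a function $g(y)$ put $g_{lk}=\langle\psi_l,g\psi_k\rangle$ and
\[
b^\dagger(g)=\sum_{k\le N<l}g_{lk}f_l^\dagger f_k,\qquad|g|_v^2=\sum_{k\le N<l}|g_{lk}|^2 .
\]
Then $\rho(g)=b^\dagger(g)+b(\bar g)+\mathsf d(g)$, where $\mathsf d(g)$ commutes with $\M$ and is bounded by $\|g\|_\infty\M$. A normal-ordered expression of degree $n$ in the $\gamma$'s is bounded by $C_n(\M+1)^{n/2}$ times the $\ell^2$ norm of its kernel. Thus
\begin{equation}
\|\rho(g)\Psi\|\le C(\|g\|_\infty+|g|_v)\,\|(\M+1)\Psi\|.\label{rho}
\end{equation}
Let $P$ project on the occupied orbitals. Evaluating $\frac12\operatorname{tr}P[\bar g,[h,g]]$ in two ways gives the $f$-sum rule
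\begin{equation}
\sum_{k\le N<l}(\Lambda_l-\Lambda_k)|g_{lk}|^2=\sum_y|\nabla g(y)|^2P(y,y+1)\le\sum_y|\nabla g(y)|^2.\label{fsum}
\end{equation}
In particular $|g|_v^2\le CL\sum_y|\nabla g|^2$.

For a set $I$ of levels let $\gamma_I=\prod_{k\in I}\gamma_k$ and $e_I=\prod_{k\in I}e_k$. If $\sigma\ge1$ then $\sum_ke_k^\sigma\gamma_k^\dagger\gamma_k\le CK^\sigma$. Taking the $n$th power,
\begin{equation}
\sum_{|I|=n}e_I^\sigma\|\gamma_I\Psi\|^2\le\frac{C^n}{n!}\|K^{n\sigma/2}\Psi\|^2.\label{gam}
\end{equation}
With colons denoting normal order relative to $\Omega$, the Cauchy--Schwarz inequality then gives
\begin{equation}
\Big\|\sum_{k,l}t_{kl}:\!f_k^\dagger f_l\!:\Big\|_{\sigma\to-\sigma}\le C\Big(\sum_{k,l}\frac{|t_{kl}|^2}{e_k^\sigma e_l^\sigma}\Big)^{1/2}.\label{quad}
\end{equation}
The operator that will describe the displacement of the boundary is
\[
\J=\sum_{k,l}:\!f_k^\dagger f_l\!:\,.
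\]
By Eq.~\eqref{quad}, $\|\J\|_{\sigma\to-\sigma}\le C_\sigma$ for every $\sigma>1$. We therefore need to control states in a norm with $\sigma>1$.

\begin{lemma}\label{l2}
Let $\G$ and $Y$ be real functions of the occupations $m_y$, with $\G$ a polynomial of degree at most two. Suppose that one hop out of any configuration changes $\G$ by at most $Y/L$. Suppose also that $\|\G\Psi\|\le\beta\|(\M+1)^2\Psi\|$ and $\|Y\Psi\|\le\beta'\|(\M+1)\Psi\|$, with $\beta\le\beta'$. Then for $0\le\vartheta\le1$,
\[
\|\G\|_{1+\vartheta/2\to\vartheta/2}\le C\beta^{1-\vartheta}\beta'^{\,\vartheta}.
\]
\end{lemma}

\begin{proof}
The case $\vartheta=0$ follows from $\M^2\le CK$. For $\vartheta=1$ use
\[
\|\G\Psi\|_{1/2}^2=\operatorname{Re}\langle\G^2\Psi,(1+K)\Psi\rangle+\tfrac12\langle\Psi,[\G,[K,\G]]\Psi\rangle .
\]
Since $\G$ changes $\M$ by at most four, $\|(\M+1)^{-1}\G^2\Psi\|\le C\beta^2\|(\M+1)^3\Psi\|$. The first term is therefore at most $C\beta^2\|\Psi\|_{3/2}^2$. The double commutator connects configurations that differ by one hop, with matrix element $L$ times the squared change in $\G$. Each configuration allows at most $L$ hops, so the second term is at most $\|Y\Psi\|^2$. The three-lines theorem gives the intermediate cases.
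\end{proof}

For $\G=\rho(W)$ we can take $Y$ constant, and Eqs.~\eqref{rho} and \eqref{fsum} give $\beta\le C$. Hence $\|\rho(W)\|_{\sigma\to\sigma-1}\le C$ for $1\le\sigma\le3/2$.

Put $\sigma_0=3/2$ and $\sigma_1=7/6$. We will also use
\begin{equation}
\|\V\|_{\sigma\to\sigma-1}\le Cr\lambda\qquad(1\le\sigma\le\sigma_r).\label{Vbound}
\end{equation}
This is trivial for $r=0$. It is proved for $r=1$ in Sec.~IV\,A, independently of the next lemma. Let $\Psi_0$ be the ground state of $\hat H$, with energy $E_0$, and define
\[
\xi(t)=\omega w^3\big[\langle\J\rangle_t-\langle\J\rangle_{\Psi_0}\big],\qquad\omega w^3\asymp1.
\]

\begin{lemma}\label{l3}
Let $\sigma=\sigma_r$. If $r\lambda$ and $a_0$ are small enough, then for every observable $A$, every number $\alpha$, and all $t$,
\begin{equation}
|\langle A\rangle_t-\langle A\rangle_{\Psi_0}|\le C|a|\,\|A-\alpha\|_{\sigma\to-\sigma}.\label{dyn}
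\end{equation}
Moreover $|\xi(t)|\le C|a|$ and $\Delta\xi^2\ge ca^2$.
\end{lemma}

\begin{proof}
In the $N$-particle space, the two lowest eigenvectors of $K$ are $\Omega$ and $\Omega_1=f_{N+1}^\dagger f_N\Omega$. Their eigenvalues are bounded, simple, and at distance at least $c$ from all others. Apply analytic perturbation theory to Eq.~\eqref{split}. By Eq.~\eqref{Vbound} and the bound on $\rho(W)$, the Neumann series of the resolvent converges uniformly in $L$, as a map from $\|\cdot\|_{\sigma-1}$ to $\|\cdot\|_\sigma$. It does so on small fixed circles around these two eigenvalues, and on the real axis to the left of the first circle. Hence $\Psi_0$, a simple excited eigenvector $\Psi_1$ of energy $E_1$, and the initial state satisfy
\begin{equation}
\Psi_0=\Omega+O(r\lambda),\quad\Psi_1=\Omega_1+O(r\lambda),\quad
\Psi(0)=\Psi_0+a\Phi,\quad\Phi=K^{-1}\rho(W)\Omega+O(r\lambda+|a|),\label{states}
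\end{equation}
with all errors in $\|\cdot\|_\sigma$.

Let $\HH=L(\hat H-E_0)$. It differs from $K+\V$ by a constant of size $O(r\lambda)$. Equation~\eqref{Vbound} gives $\|(1+\HH)\Psi\|_\tau\asymp\|\Psi\|_{\tau+1}$ for $0\le\tau\le\sigma-1$. The case $\tau=0$ and operator monotonicity give
\begin{equation}
\|(1+\HH)^\tau\Psi\|\asymp\|\Psi\|_\tau\label{equiv}
\end{equation}
for $|\tau|\le1$. Combining the two statements extends this to $\tau=\sigma$. Thus $\Phi(t)=e^{-it\HH/L}\Phi$ obeys $\|\Phi(t)\|_\sigma\le C$ at all times. Up to a phase $\Psi(t)=\Psi_0+a\Phi(t)$, and Eq.~\eqref{dyn} follows. Taking $A=\J$ bounds $\xi$.

The Fourier coefficient of $\langle\J\rangle_t$ at frequency $E_1-E_0$ is
\[
a\langle\Psi_0,\J\Psi_1\rangle\langle\Psi_1,\Phi\rangle+O(a^2)
=a\Big[\frac{W_1}{L\omega}+o(1)+O(r\lambda+|a|)\Big].
\]
Here we used $\langle\Omega,\J\Omega_1\rangle=1$ and Lemma~\ref{l1}(d). Any other pairs of levels with the same gap are contained in the uniformly bounded term $a^2\langle\Phi(t),\J\Phi(t)\rangle$. The coefficient has modulus at least $c|a|$, and Bessel's inequality completes the proof.
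\end{proof}

It remains to show that, near the boundary, $\hat n_x$ is close to a constant plus a multiple of $\J$.

\section{Hard-core boson systems}

For $r=0$ we have $x=y$, $\Psi_0=\Omega$, $\sigma=3/2$, and
\[
\hat n_x-\N_x^0=\sum_{k,l}\psi_k(x)\psi_l(x):\!f_k^\dagger f_l\!:\,.
\]
Use the first bound in Eq.~\eqref{sums} for $e_k\le c\ell_x$, and the second on dyadic ranges above that. Together with Eq.~\eqref{quad} this gives
\[
\|\hat n_x-\N_x^0\|_{\sigma\to-\sigma}\le C\sum_k\psi_k(x)^2e_k^{-3/2}\le C(L\ell_x)^{-1/2}.
\]
By Eq.~\eqref{dyn}, $\Delta\N_x^2\le C\delta^2L/\ell_x$ at every site.

Now let $s$ be bounded. The levels with $e_k>n$ contribute at most $C(n^{-1/2}L^{-2/3}+L^{-5/6})$ to the last sum. For each of the remaining levels, Lemma~\ref{l1}(c) gives $(-1)^x\psi_k(x)=\sqrt{\omega w}[\Ai(s)+o(1)]$. Apply Eq.~\eqref{quad} again, and let $L$ and then $n$ tend to infinity. We find
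\[
\|\hat n_x-\N_x^0-\omega w\Ai(s)^2\J\|_{\sigma\to-\sigma}=o(L^{-2/3}).
\]
Lemma~\ref{l3} turns this into the dynamical part of Eq.~\eqref{mott}. The static part follows because $\sum_{k>N}\psi_k(x)^2$ is a Riemann sum in $u_k$, with step $w^2\omega$, dominated by Lemma~\ref{l1}(a). This proves Theorem~\ref{t1} for $r=0$. Comparing Eq.~\eqref{laws} with the bound $C\delta^2L/\ell_x$ fixes the height and the location of the maximum.

The amplitude is explicit if $a\to0$ and the one-particle gaps are distinct, which is the setting of Ref.~\cite{YRHC}. Equation~\eqref{states} gives
\[
\langle\J\rangle_t=2\delta\sum_{k\le N<l}\frac{W_{lk}}{\Lambda_l-\Lambda_k}\cos[(\Lambda_l-\Lambda_k)t]+O(a^2).
\]
There are $m$ pairs with $l-k=m$, and Eq.~\eqref{fsum} controls the tail of the sum of squares. By Lemma~\ref{l1}(b,d),
\begin{equation}
\Delta\N_x^2=2\delta^2w^2\Big[\Ai(s)^4\sum_{m\ge1}\frac{W_m^2}m+o(1)\Big].
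\end{equation}
The highest peak in the layer lies at the maximum of $\Ai$, about $1.02\,w$ sites inside the superfluid.

We turn to the compressibility,
\[
\kappa_x=2\sum_{k\le N<l}\frac{\psi_k(x)^2\psi_l(x)^2}{\Lambda_l-\Lambda_k}.
\]
Let $n_\pm(E)$ be the sum of $\psi_k(x)^2$ over the empty or the occupied levels with $e_k\le E$. Summing over $E=1,2,4,\ldots$, we have $\kappa_x\le CL\sum_En_+(E)n_-(E)/E$. For $E\le c\ell_x$, the first bound in Eq.~\eqref{sums} applies to both factors. For larger $E$, apply the third bound to one factor and the second to the other. Thus
\[
\kappa_x\le C\sum_{E\le c\ell_x}\frac E{\ell_x}+C\sum_{E>c\ell_x}\sqrt{\frac{\ell_x}E}\le C.
\]
Conversely, $h$ is bounded, so $\kappa_x\ge c\,\bar m_x(1-\bar m_x)\ge cP(x,x+1)^2$. For $g=W$ the left side of Eq.~\eqref{fsum} is at least $c/L$, by Lemma~\ref{l1}(b,d). Hence $P(x,x+1)\ge c$ for some $x$, and $\max_x\kappa_x\asymp1$.

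Finally, consider the two-sided trap and cut it at its minimum. The halves have potentials $\lambda(j+\alpha)^2/L^2$ and $\lambda(j+1-\alpha)^2/L^2$ with $j\ge0$, where $\alpha\in(0,1)$ stays away from $0$, $1/2$, and $1$. Each half satisfies Eq.~\eqref{hyp}. As in the proof of Lemma~\ref{l1}(b), a level near $\mu$ rises at a rate $\asymp1/L$ with the offset $\alpha$. When the offset has grown by one, it reaches the next level up to $O(e^{-cL})$. The two ladders therefore interlace with separations $\asymp1/L$.

At these energies the eigenvectors of both the cut and the uncut chain are exponentially small at the center. Indeed, $|\psi(x+1)|+|\psi(x-1)|\ge(2+c)|\psi(x)|$ over a distance $cL$ from it. So the eigenvalues and eigenvectors of the two chains agree up to $O(e^{-cL})$.

For $x$ in one half, restrict $\J$ to that half's ladder, and let $\Omega_1$ be the lowest particle-hole pair in it. Since $\V=0$, $\Omega_1$ is an exact eigenvector, and no other pair in that ladder has its energy. Lemma~\ref{l3} and the estimates above then apply unchanged. This completes the proof of Theorem~\ref{t2}(a).

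\section{Interacting systems}

For $r=1$ there are two new difficulties. The interaction $\V$ must be bounded uniformly in $L$, although the fluctuations of $S_y$ are not. Also, $\hat n_x$ is a nonlocal function of the fermions, with quantum fluctuations of order one, and we need its matrix elements to accuracy $o(L^{-1/3})$.

\subsection{Bound on the interaction}

We prove Eq.~\eqref{Vbound}. Let $g_q(y)=e^{iqy/L}$. Since $S_y-\bar S_y$ vanishes at both ends of the chain, Parseval's identity gives
\[
\V=-\lambda\int_{-\pi L}^{\pi L}v(q)\big[\rho(g_q)^\dagger\rho(g_q)-|g_q|_v^2\big]\,dq,\qquad
v(q)=\frac1{8\pi L^2\sin^2(q/2L)}\le\frac C{q^2}.
\]
Let $\V_1$ be the part with $|q|\le1$. For $Q=2,4,\ldots$ let $\V_Q$ be the part with $Q/2<|q|\le Q$. We claim that
\begin{equation}
\|\V_Q\Psi\|\le C\lambda Q^{-3/8}\|(\M+1)^2\Psi\|.\label{block}
\end{equation}
For $Q=1$, particle number conservation gives $\rho(g_q)=\rho(g_q-1)$. Both norms of $g_q-1$ in Eq.~\eqref{rho} are $O(|q|)$, and the claim follows.

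Let $Q\ge2$. Separating the occupied levels with $e_k\le R$ and using Eq.~\eqref{fsum} for the rest gives
\begin{equation}
|g|_v^2\le\sum_{e_k\le R}\|g\psi_k\|^2+\frac{CL}R\sum_y|\nabla g|^2.\label{var}
\end{equation}
With $R=cQ$ this yields $|g_q|_v^2\le CQ$.

We also need a bound for wave packets $g=\int\varphi(q)g_q\,dq$, with $\varphi$ supported in the block and $\|\varphi\|_2=1$. They satisfy
\[
\|g\|_\infty^2\le Q,\qquad\sum_y|g|^2\le2\pi L,\qquad L\sum_y|\nabla g|^2\le CQ^2.
\]
By Lemma~\ref{l1}(a), the sites within $L/Q$ of a turning point carry weight at most $CQ^{-1/2}$ in $\psi_k^2$. At all other sites $\psi_k^2\le CQ^{1/2}/L$. Hence $\|g\psi_k\|^2\le CQ^{1/2}$, and Eq.~\eqref{var} with $R=Q^{3/4}$ gives $|g|_v^2\le CQ^{5/4}$. On the block, the Gram kernel
\[
\Gamma(q,q')=\sum_{k\le N<l}\overline{(g_q)_{lk}}\,(g_{q'})_{lk}
\]
therefore has trace at most $CQ^2$ and operator norm at most $CQ^{5/4}$.

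Now expand $\rho^\dagger\rho$ in $b$, $b^\dagger$, and $\mathsf d$. Terms containing $\mathsf d$ are bounded by $CQ^{1/2}(\M+1)^2$. Also $bb^\dagger-|g_q|_v^2$ equals $b^\dagger b$ plus a term bounded by $\M$. After integration against $v$, these bounds contribute $C\lambda Q^{-1/2}$. The terms that remain are $b^\dagger b^\dagger$, $b^\dagger b$, and $bb$, which are normal ordered. The squared $\ell^2$ norm of each integrated kernel is
\[
\lambda^2\iint v(q)v(q')|\Gamma(q,q')|^2\,dq\,dq'\le C\lambda^2Q^{-4}\|\Gamma\|\operatorname{tr}\Gamma\le C\lambda^2Q^{-3/4}.
\]
This proves Eq.~\eqref{block}.

One hop changes $\rho(g_q)$ by at most $|q|/L$. So Lemma~\ref{l2} applies to $\V_Q$ with
\[
Y=C\lambda\int_{\rm block}\Big(\frac{|\rho(g_q)|}{|q|}+\frac1L\Big)dq,\qquad\beta=C\lambda Q^{-3/8},\qquad\beta'=C\lambda Q^{1/2}.
\]
For $\vartheta\le1/3$ it gives $\|\V_Q\|_{1+\vartheta/2\to\vartheta/2}\le C\lambda Q^{-1/12}$. Summing over $Q$ proves Eq.~\eqref{Vbound}.

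\subsection{Site occupations at the CDW boundary}

\begin{lemma}\label{l4}
For bounded $s$ there is a number $\alpha_x=G_x(s)+o(1)$ such that, for every $\sigma\in(1,7/6]$,
\[
\|\hat n_x-\alpha_x-\omega w^2G_x'(s)\,\J\|_{\sigma\to-\sigma}=o(L^{-1/3}).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: localization.} Let $Z_y=y-S_y$ count the holes up to $y$. A fermion at $y$ is a boson at $2y-1-Z_y$, so
\[
\hat n_x=\sum_ym_y\,\mathbf 1[2y-1-Z_y=x].
\]
At most one term is nonzero, because $2y-1-Z_y$ increases strictly. Put $y_x=(x+1)/2$, $Z=Z_{\lceil y_x\rceil}$, and $\RR=\{y\le y_x+L^{1/3}\}$. Let $O$ be the part of the sum with $y\in\RR$. A nonzero term outside $\RR$ requires $2(y-y_x)=Z_y\le Z+y-y_x$, and hence $Z>L^{1/3}$. Thus
\[
0\le\hat n_x-O\le L^{-2/3}Z^2.
\]
Lemma~\ref{l1}(a) gives $\langle Z\rangle_\Omega\le C$, and the variance of $Z$ in $\Omega$ is at most its mean. By Eq.~\eqref{rho}, $\|Z\Psi\|\le C\|\Psi\|_{1/2}$. So we may replace $\hat n_x$ by $O$, at a cost $CL^{-2/3}$. We set $\alpha_x=\langle O\rangle_\Omega$.

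\emph{Step 2: only quadratic terms matter.} Expand $O=\sum_{I,J}o_{IJ}\gamma_I^\dagger\gamma_J$ in normal order on Fock space. Up to a sign, $o_{IJ}$ is the expectation in $\Omega$ of the nested graded commutator of $O$ with the $\gamma_k$, $k\in I$, and the $\gamma_l^\dagger$, $l\in J$. The operator $O$ is even, is supported in $\RR$, and has norm at most one. Each commutator therefore sees only $\mathbf 1_\RR\psi_k$, and costs a factor $2\|\mathbf 1_\RR\psi_k\|$. For $e_k\le L^{1/3}$, Lemma~\ref{l1}(a) bounds this factor by $\tau=CL^{-1/6}$. For sets of such levels,
\begin{equation}
|o_{IJ}|\le\tau^{|I|+|J|}.\label{coef}
\end{equation}

Choose $\sigma'\in(1,\sigma)$, put $R=L^{1/(3\sigma')}$, and let $\Pi$ project on $K\le R$. Replacing $O-\alpha_x$ by $\Pi(O-\alpha_x)\Pi$ costs at most $2R^{-\sigma}=o(L^{-1/3})$. After this replacement only levels with $e_k\le CR<L^{1/3}$ occur. The Cauchy--Schwarz inequality and Eq.~\eqref{gam}, used with $\sigma'$, give
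\[
\tau^n\sum_{|I|=n}\|\gamma_I\Pi\Psi\|\le\frac{(C\tau)^n}{n!}\|K^{n\sigma'/2}\Pi\Psi\|\le\|\Psi\|_\sigma\times
\begin{cases}CL^{-n/6},&n\le2,\\ C^nR^{-\sigma}/n!,&n\ge3.\end{cases}
\]
The second case uses $n\sigma'/2>\sigma$ and $\tau R^{\sigma'/2}\le C$. A term of degree at least four has either $|I|=|J|=2$, or one of $|I|,|J|$ at least three. By Eq.~\eqref{coef}, all these terms together have norm at most $C(L^{-2/3}+R^{-\sigma})=o(L^{-1/3})$.

Let $\langle\cdot\rangle_j$ denote expectation in the $j$-particle Fermi sea of the same matrix $h$. For real orbitals define
\[
t_j(u,v)=\big\langle\{[f(u),O],f^\dagger(v)\}\big\rangle_j,\qquad|t_j(u,v)|\le4\|\mathbf 1_\RR u\|\,\|\mathbf 1_\RR v\|.
\]
As $O$ conserves particle number, its quadratic part is $\sum_{k,l}t_N(\psi_k,\psi_l):\!f_k^\dagger f_l\!:$. Lemma~\ref{l1}(a,c) and dominated convergence give, for small fixed $\eta$,
\begin{equation}
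\|\mathbf 1_\RR(\psi_k-\psi_N)\|\le(C\eta+o(1))L^{-1/6}\qquad(e_k\le\eta L^{1/3}).\label{close}
\end{equation}
For bounded $e_k,e_l$, every coefficient thus equals $t_*=t_N(\psi_N,\psi_N)$ up to $o(L^{-1/3})$. By Eqs.~\eqref{quad} and \eqref{coef} and dominated convergence, the projected quadratic part is $t_*\Pi\J\Pi+o(L^{-1/3})$. Finally, $\J$ is bounded in the $\sigma'$ norm, so $\|\J-\Pi\J\Pi\|_{\sigma\to-\sigma}\le CR^{\sigma'-\sigma}\to0$. It remains to compute $\alpha_x$ and $t_*$.

\emph{Step 3: the profile of a Fermi sea.} Suppose that $Z\le L^{1/6}$ and that there is no hole within $L^{1/6}$ of $y_x$. Then $2y-1-Z_y=x$ has a solution exactly when $x+Z$ is odd, and that site is occupied. Hence $O=\frac12[1-(-1)^{x+Z}]$. For $0\le j-N\le L^{1/3}$, the probability that the supposition fails is at most $CL^{-1/6}$, by Markov's inequality and Eq.~\eqref{sums}.

The holes form a determinantal process. Thus $\langle(-1)^Z\rangle_j=\det(1-2\mathsf A\mathsf A^\dagger)$, where $\mathsf A(y,k)=(-1)^y\psi_k(y)$ for $y\le\lceil y_x\rceil$ and $k>j$. Regard $\mathsf A/\sqrt{\omega w}$ as a step function on cells of size $w^{-1}\times w^2\omega$. By Lemma~\ref{l1}(a--c), its $L^2$ distance from $\Ai(s'+u)$ on $s'>s$, $u>u_j$ tends to zero. Hence $\mathsf A\mathsf A^\dagger$ approaches the shifted Airy kernel in trace norm, and
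\begin{equation}
\langle O\rangle_j=G_x(s+u_j)+o(1).\label{sea}
\end{equation}
The case $j=N$ gives $\alpha_x$.

\emph{Step 4: the coefficient.} Since $f_{j+1}$ annihilates the $j$-particle sea,
\begin{equation}
\langle O\rangle_{j+1}-\langle O\rangle_j=t_j(\psi_{j+1},\psi_{j+1}).\label{step}
\end{equation}
The same identity applies with $\{[f_N,O],f_N^\dagger\}$ in place of $O$. That operator is even, is supported in $\RR$, and has norm at most $\tau^2$. So $t_j(\psi_N,\psi_N)$ changes by at most $\tau^4$ when $j$ increases by one. Put $n=\lfloor\eta L^{1/3}\rfloor$. Together with Eq.~\eqref{close}, this gives
\[
|t_j(\psi_{j+1},\psi_{j+1})-t_*|\le(C\eta+o(1))L^{-1/3}\qquad(N\le j<N+n).
\]
Sum Eq.~\eqref{step} over these $j$ and use Eq.~\eqref{sea}:
\[
\big|G_x(s+n\omega w^2)-G_x(s)-nt_*\big|\le C\eta^2+o(1).
\]
Here $n\omega w^2\asymp\eta$. Letting $L\to\infty$ and then $\eta\to0$ yields $t_*=\omega w^2[G_x'(s)+o(1)]$.
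\end{proof}

Lemmas~\ref{l3} and \ref{l4} give the dynamical part of Eq.~\eqref{cdw}. Since $\|\Psi_0\|_{7/6}\le C$, Lemma~\ref{l4} also gives $\N_x^0=\alpha_x+O(L^{-1/3})$. This completes the proof of Theorem~\ref{t1}. Choosing $s$ with $D'(s)\ne0$ gives the lower bound in Theorem~\ref{t2}(b).

For the compressibility put $\varphi=(\hat n_x-\N_x^0)\Psi_0$. The operator $\HH$ has a gap of at least $c$. By second-order perturbation theory and Eq.~\eqref{equiv},
\[
\kappa_x=2L\|\HH^{-1/2}\varphi\|^2\le CL\|\varphi\|_{-1/2}^2\le CL.
\]
For bounded $s$, Lemma~\ref{l4} gives $\|\varphi\|_{-\sigma}\le C_\sigma L^{-1/3}$. As $\|\varphi\|\le1$, H\"older's inequality gives $\|\varphi\|_{-1/2}^2\le\|\varphi\|_{-\sigma}^{1/\sigma}$. Thus $\kappa_x\le C_\sigma L^{1-1/(3\sigma)}$. Taking $\sigma$ close to one completes the proof of Theorem~\ref{t2}.

\section{Measuring temporal variances}

The estimator of Ref.~\cite{YRHC} takes $N_S$ snapshots at each of $N_T$ random times, and computes the sample variance $\mathsf v$ of the $N_T$ averages. Each snapshot of $\hat n_x$ is a Bernoulli variable. For a long observation window, the law of total variance gives
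\[
\mathsf E[\mathsf v]=\Big(1-\frac1{N_T}\Big)\Big[\Delta\N_x^2+\frac{\overline{\N_x(1-\N_x)}}{N_S}\Big].
\]
Theorem~\ref{t1} determines both terms in the boundary layer, away from the zeros of the profiles in Eq.~\eqref{laws}. At a Mott boundary they are of order $a^2L^{-4/3}$ and $L^{-1/3}/N_S$. At a CDW boundary they are of order $a^2L^{-2/3}$ and $1/N_S$. The temporal term dominates exactly when
\[
N_S\gg L/a^2\quad\text{(Mott)},\qquad N_S\gg L^{2/3}/a^2\quad\text{(CDW)}.
\]
For fixed $N_S$ and large $L$, the estimator therefore measures mainly the static fluctuations of the occupation.

\section{Conclusions}

After a small trap quench, the boundary of the insulating plateau moves rigidly in both models, and the temporal variance is proportional to the squared slope of the static profile. This gives the exponent $2/3$ at a Mott boundary and $4/3$ at a CDW boundary. In both models the normalized variance grows faster than the local compressibility, as Ref.~\cite{YRHC} proposed.

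The Mott result covers the harmonic trap of Ref.~\cite{YRHC} without any restriction to weak curvature. The CDW result requires $V=\infty$, $V'=0$, and a small fixed curvature, with the chain starting inside the plateau and away from the trap center. Finite $V$, strong curvature, and the staggered potential of Ref.~\cite{YRHC} are not treated.

For the CDW we have found the variance in the boundary layer, but only a lower bound on its maximum over the whole chain. Formally continuing the determinant asymptotics conjectured in Ref.~\cite{BCI} suggests that the envelope of $D'(s)^2$ grows like $|s|^{1/4}$ as $s\to-\infty$. If so, the onset of the signal marks the boundary, and its highest peak lies further inside the superfluid. We have not proved this.

\end{document}
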